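# Friendly Cut Sparsifiers without Expander Decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abboud, Krauthgamer, and Trabelsi [SODA 2022] showed that a simple graph on $n$ nodes can be contracted, in almost-linear time, to about $n\sqrt w$ edges without harming any friendly cut of value at most $w$. Their randomized and deterministic algorithms both rest on expander decomposition. We give a short proof of both statements whose only imported algorithm is that of Nagamochi and Ibaraki. The key is that a clustering need not respect the cuts; it is enough that it misplaces little volume. Random stars give such a clustering, and so does a deterministic greedy pairing of edges. The randomized algorithm takes $O(m\log n)$ time and leaves $O(n\sqrt w)$ edges, which removes a $\log^4 n$ factor and is optimal.

## 1 Introduction

Many cut algorithms begin by shrinking the input while keeping its small cuts intact. The classical tool for this is the following theorem.

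**Theorem 1.1 (Nagamochi and Ibaraki [NI92]).** *Given a loopless multigraph on $N$ nodes and an integer $W\ge1$, one can find in deterministic linear time a set of at most $WN$ edges that contains all edges of every cut of value at most $W$.*

The set is the union of $W$ maximal spanning forests, removed one after another. Disjoint cliques show that the bound is tight, but only because of cuts that separate a node from most of its neighbors. Abboud, Krauthgamer, and Trabelsi [AKT22] discovered that much more can be contracted once such cuts are excluded.

### 1.1 Friendly Cut Sparsifiers

Let $G=(V,E)$ be a simple graph with $n$ nodes and $m$ edges. The *value* $\delta(S)$ of a cut $S\subseteq V$ is the number of edges between $S$ and $V\setminus S$.

**Definition 1.2 (Friendly Cuts).** A cut is *friendly* if every node $v$ has at least $0.4\deg(v)$ neighbors on its own side.

**Definition 1.3 (Friendly Cut Sparsifiers).** A *friendly $w$-cut sparsifier* of $G$ is obtained by deleting edges and contracting sets of nodes, so that no friendly cut of value at most $w$ loses an edge or has nodes from its two sides contracted together. Parallel edges count separately toward its size.

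We prove the main result of [AKT22], Theorem 1.6 there, in the following stronger form.

**Theorem 1.4 (Friendly Cut Sparsifiers).** *Given a simple graph and a parameter $w$, a friendly $w$-cut sparsifier can be computed*

1. *deterministically, with $n\sqrt w\cdot 2^{O(\log^{3/4}n)}$ edges, in time $m\cdot2^{O(\log^{3/4}n)}$; and*
2. *with high probability, with $O(n\sqrt w)$ edges, in time $O(m\log n)$.*

*In both cases the sparsifier is obtained by contracting edges only, so it is a contracted graph and a minor.*

The original bounds are $(n\sqrt w)^{1+o(1)}$ and $O(n\sqrt w\log^4n)$ edges, respectively, each in $m^{1+o(1)}$ time. The size in part 2 matches the $\Omega(n\sqrt w)$ lower bound for $w\le n$ in [AKT22, Observation 1.9].

The deterministic proof in [AKT22] invokes expander decomposition with node demands [LS21], which is built on the recursive cut-matching machinery of [CGL+20]. The randomized proof invokes the decomposition of [SW19] repeatedly, on a sequence of contracted graphs. The proof below uses no expanders, flows or random walks. Apart from Theorem 1.1, it takes for granted only the inequalities of Markov and Hoeffding.

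### 1.2 Related Work

Friendly sparsifiers were introduced to speed up the construction of Gomory-Hu trees. That application uses the sparsifier theorem as a black box. It has since been superseded by almost-linear algorithms [ALPS23, PKYY25], and we do not revisit it. The sparsifiers remain in use in the cut-query, streaming and dynamic models [KK25a, KK25b], where they are still built by expander decomposition.

Several of our ingredients are borrowed.

- **Shaving.** Lemma 2.2 ends by giving up the nodes that have lost many edges, and then counting neighbors in a simple graph. This step comes from [KT19, Sar21] and is also used in [AKT22]. See [EHZ26] for a recent simplification, which keeps the expander decomposition.
- **Random stars and voting.** Our random clustering is a version of the star contraction of Apers et al. [AEG+22], and voting over repeated contractions is due to Ghaffari, Nowicki, and Thorup [GNT20]. These works, like the star contraction in [KK25a], need the cut to survive the contraction. Our cuts typically do not survive, and we bound the damage instead.
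- **Splitting off.** Our deterministic clustering splits off pairs of edges until a clique appears, in the spirit of the clique immersions of DeVos et al. [DDF+14]. Its nested blocks resemble those of hierarchical routing [GKS17], and its rounds of merging resemble the expander hierarchy [GRST21].

## 2 Friendly Sparsification

This section proves Theorem 1.4. Suppose we could partition the nodes into $n/\sqrt w$ clusters, none of which is split by a cut of interest. Then Theorem 1.1, applied to the graph of clusters, would leave $n\sqrt w$ edges. Section 2.1 shows that an approximate version of such a partition suffices. Sections 2.2 and 2.3 construct one, deterministically and at random.

### 2.1 Preliminaries: Clusterings

We may assume that $G$ has no isolated nodes, so $n\le 2m$, and that $w$ is an integer with $1\le w\le m$. It suffices to find a small set $F\subseteq E$ that contains all edges of every friendly cut of value at most $w$. Indeed, contracting the edges outside $F$ and removing loops then gives a sparsifier with at most $|F|$ edges.

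The *volume* of $X\subseteq V$ is $\operatorname{vol}(X)=\sum_{v\in X}\deg(v)$. Degrees always refer to $G$.

**Definition 2.1 (Clusterings).** A *clustering* $\mathcal C$ is a family of disjoint nonempty node sets, called *clusters*. We write $Z(\mathcal C)$ for the set of nodes in no cluster. The *error* of $\mathcal C$ on a cut $S$ is
$$\operatorname{err}(\mathcal C,S)=\sum_{X\in\mathcal C}\min\{\operatorname{vol}(X\cap S),\ \operatorname{vol}(X\setminus S)\}.$$

It helps to think in colors. Color the nodes of $S$ red and all other nodes blue. If each cluster is also given a color, call a node *misplaced* when it lies in a cluster of the other color. The error is the least possible volume of misplaced nodes, and a coloring of the clusters that attains it is called *best*. Removing nodes from clusters never increases the error.

**Lemma 2.2 (From Clusterings to Sparsifiers).** *Given a clustering $\mathcal C$ and an integer $W\ge1$, one can compute in $O(m)$ time a set $F$ of*
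$$O\big(W|\mathcal C|+\operatorname{vol}(Z(\mathcal C))+n\sqrt W\big)$$
*edges that contains all edges of every friendly cut $S$ with $\delta(S)+\operatorname{err}(\mathcal C,S)\le W$.*

*Proof.* Remove from the clusters all nodes of degree less than $3\sqrt W$, and drop clusters that become empty. This adds at most $3n\sqrt W$ to the volume of $Z=Z(\mathcal C)$.

Let $H$ be the multigraph obtained from $G-Z$ by contracting each cluster and removing loops. Let $F_0$ consist of the edges touching $Z$ and the edges that Theorem 1.1 returns for $H$ and $W$. Obtain $F$ from $F_0$ by adding all edges of every node that has more than a fifth of its edges in $F_0$. These nodes have total volume at most $10|F_0|$. Thus $|F|\le11|F_0|$, which gives the size bound.

Now fix a cut $S$ as in the statement and a best coloring of the clusters. An edge between a red and a blue cluster either crosses $S$ or has a misplaced endpoint. There are at most $\delta(S)+\operatorname{err}(\mathcal C,S)\le W$ such edges. They form a cut of $H$, so they all lie in $F_0$. Hence:

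> $(\ast)$ Both endpoints of an edge outside $F_0$ lie in clusters, and these clusters have the same color.

Suppose that an edge $uv\notin F$ crosses $S$. By $(\ast)$, one of its endpoints, say $u$, is misplaced. At least $0.4\deg(u)$ edges join $u$ to nodes of its own color. Since $uv\notin F$, at most $0.2\deg(u)$ of them lie in $F_0$. By $(\ast)$, each of the others leads to a misplaced node, and these nodes are distinct because $G$ is simple. All clustered nodes have degree at least $3\sqrt W$, so the misplaced volume is at least $0.2\cdot3\sqrt W\cdot3\sqrt W>W$, a contradiction. ∎

### 2.2 Deterministic Algorithm

We start from singletons and merge clusters $L$ at a time. The parameters are
$$\lambda=\lceil(\log_2n)^{1/4}\rceil,\qquad h=\lambda^2,\qquad t=2^h,\qquad L=t^\lambda .$$
Thus $t^h=L^\lambda=2^{h^2}\ge n$ and $L=2^{O(\log^{3/4}n)}$. Each round of merging will multiply the cluster size by $L$, and the error by only $t^{O(1)}$.

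The idea is to merge $L$ clusters once every two of them are joined by many paths, as they are then expensive to separate. We build the paths by greedily pairing edges. The pairing is confined to smaller and smaller blocks of clusters, which forces the same pairs of clusters to recur.

**Lemma 2.3 (Merging).** *Let $\mathcal C$ be a clustering in which every cluster has at most $s$ nodes and volume in $[M,2M)$. In deterministic $L^{O(1)}m$ time one can form disjoint groups of exactly $L$ clusters such that:*

- *(a) the clusters in no group have total volume at most $\frac12\sum_{X\in\mathcal C}\operatorname{vol}(X)+htLsn$;*
- *(b) the clustering $\mathcal C'$ obtained by taking the union of each group satisfies, for every cut $S$,*
$$\operatorname{err}(\mathcal C',S)\le16ht^2\big(\operatorname{err}(\mathcal C,S)+\delta(S)\big).$$

*Proof.* Give the clusters distinct names in $\{1,\dots,t\}^h$. A *$j$-block* is the set of all clusters whose names have a given prefix of length $j$. Let $\mu=\lceil M/(2htL)\rceil$.

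The algorithm moves *tokens*. Each token is owned by a cluster and sits at a *site*, which is a node or a cluster. Initially, for every cluster $X$, node $v\in X$ and neighbor $u$ of $v$, there is one token owned by $X$ at the node $u$. So $X$ owns $\operatorname{vol}(X)$ tokens.

There are $h$ steps. At the start of step $j=1,\dots,h$, all existing tokens are *free*. While some site holds free tokens of $L$ distinct clusters from one $j$-block, take $L$ such clusters and do the following.

- **Match.** If two of them, $X$ and $Y$, have been matched to each other fewer than $\mu$ times in this step, match them once more. That is, take one free token of each from this site, and send the token of $X$ to site $Y$ and the token of $Y$ to site $X$. These two tokens are no longer free.
- **Group.** Otherwise, declare the $L$ clusters a group and delete all tokens they own. They may still serve as sites.

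When no such site remains, the tokens that are still free are *lost* and removed, and the step ends. The groups are disjoint because a grouped cluster owns no tokens.

To implement a step, sort the tokens by site and owner, and process the pairs (site, $j$-block) one at a time. No pair gains free tokens during the step. Keep the match counts in a search tree, and delete the tokens of grouped clusters when they are encountered. Each operation costs $O(L^2\log n)$ time and uses up at least two free tokens. There are at most $2m$ tokens, so the total time is $O(hL^2m\log n)$. It remains to verify (a) and (b).

**Claim 2.4.** *Property (a) holds.*

*Proof.* An $h$-block contains at most one cluster, so no token survives step $h$. A cluster in no group therefore loses all its tokens, and it suffices to count lost tokens. For each site and each $j$-block, fewer than $L$ owners lose tokens at the end of step $j$.

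In step 1 there are $n$ sites and $t$ blocks. Since $G$ is simple, an owner has at most $s$ tokens at any node. So at most $ntLs$ tokens are lost.

In step $j\ge2$ the sites are the clusters, and the tokens at site $Y$ were sent there in step $j-1$. Their owners lie in the $(j-1)$-block of $Y$, which consists of at most $t$ $j$-blocks, and each owner has at most $\mu$ tokens there. So the number of tokens lost is at most
$$|\mathcal C|\,tL\mu\le \frac{|\mathcal C|M}{2h}+ntL .$$

Summing over the steps gives at most $|\mathcal C|M/2+htLsn$, and every cluster has volume at least $M$. ∎

**Claim 2.5.** *Property (b) holds.*

*Proof.* Fix $S$ and a best coloring of $\mathcal C$, so that every site has a color. Call a token *bad* if its owner and its site differ in color. Call a match *mixed* if its two clusters differ in color. Let $b_j$ be the number of bad tokens at the start of step $j$.

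The initial token for $v\in X$ and its neighbor $u$ can be bad only if $v$ is misplaced or $uv$ crosses $S$. Hence
$$b_1\le\operatorname{err}(\mathcal C,S)+2\delta(S).$$
A mixed match takes two tokens from the same site whose owners differ in color, so one of them is bad. Thus step $j$ has at most $b_j$ mixed matches. Only tokens sent by a mixed match are bad in the next step, so $b_{j+1}\le2b_j$. Altogether there are at most $2^hb_1=tb_1$ mixed matches.

Give each group the color of the majority of its clusters, breaking ties arbitrarily. Suppose that $q\le L/2$ clusters of a group have the other color. Every two clusters of the group were matched $\mu$ times, so the number of mixed matches inside the group is at least
$$q(L-q)\mu\ge \frac{qM}{4ht}.$$
Recoloring these $q$ clusters misplaces additional volume at most $2Mq$, which is at most $8ht$ per mixed match inside the group. Summing over the disjoint groups,
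$$\operatorname{err}(\mathcal C',S)\le\operatorname{err}(\mathcal C,S)+8ht\cdot tb_1\le16ht^2\big(\operatorname{err}(\mathcal C,S)+\delta(S)\big).\qquad∎$$

The two claims prove the lemma. ∎

*Proof of Theorem 1.4 (deterministic algorithm).* Let $\ell=2h^2$, so that $2m<n^2\le2^\ell$. Let $\mathcal C_0$ be the clustering into singletons. We construct clusterings $\mathcal C_i$ in which every cluster has exactly $L^i$ nodes, and stop at the first index $r$ with $L^r\ge\sqrt w$. Then $r\le\lambda$ and $|\mathcal C_r|\le n/\sqrt w$.

To obtain $\mathcal C_{i+1}$, divide $\mathcal C_i$ into $\ell$ classes by volume, one for each range $[2^a,2^{a+1})$ with $0\le a<\ell$. In each class apply Lemma 2.3 $\ell$ times, with $s=L^i<\sqrt w$, each time to the clusters not yet grouped. The unions of the groups form $\mathcal C_{i+1}$. The nodes of the remaining clusters become unclustered.

By (a), the clusters that remain in a class have total volume at most $2m/2^\ell+2htLsn$. Summing over classes and rounds,
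$$\operatorname{vol}(Z(\mathcal C_r))\le\lambda\ell\,(1+2htLn\sqrt w)=L^{O(1)}n\sqrt w .$$

Fix a cut $S$ and let $e_i=\operatorname{err}(\mathcal C_i,S)+\delta(S)$, so $e_0=\delta(S)$. A round makes $\ell^2$ calls, each on a subfamily of $\mathcal C_i$, and the error is a sum over clusters. By (b) and $h\le t/2$,
$$e_{i+1}\le(1+16\ell^2ht^2)\,e_i\le(1+2t^7)\,e_i\le t^9e_i .$$
Therefore $e_r\le t^{9\lambda}\delta(S)=L^9\delta(S)$.

Apply Lemma 2.2 to $\mathcal C_r$ with $W=L^9w$. It returns $L^{O(1)}n\sqrt w$ edges, which include all edges of every friendly cut of value at most $w$. There are at most $\lambda\ell^2$ calls to Lemma 2.3, so the total time is $L^{O(1)}m$. ∎

### 2.3 Randomized Algorithm

With randomness the clustering is formed in a single step, and Section 2.2 is not needed.

*Proof of Theorem 1.4 (randomized algorithm).* Let $k=\lceil\sqrt w\rceil$. Make each node a *center* independently with probability $1/k$. Every node that has a center among its neighbors picks one such center uniformly at random. Nodes that pick the same center form a cluster. The resulting clustering $\mathcal C$ satisfies
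$$\mathbb E|\mathcal C|\le \frac nk,\qquad \mathbb E\operatorname{vol}(Z(\mathcal C))\le\sum_v\deg(v)\,e^{-\deg(v)/k}\le nk .$$

Fix a friendly cut $S$ of value at most $w$, and give each cluster the color of the center that its nodes picked. A node is misplaced exactly when it picks a neighbor across the cut. By symmetry, $v$ picks any given neighbor with probability at most $1/\deg(v)$. Hence
$$\mathbb E\operatorname{err}(\mathcal C,S)\le\sum_v\deg(v)\cdot\frac{\#\{\text{neighbors of }v\text{ across }S\}}{\deg(v)}=2\delta(S)\le2w .$$

Apply Lemma 2.2 with $W=21w$. Its output $F$ has expected size at most $cn\sqrt w$ for an absolute constant $c$. If $|F|>10cn\sqrt w$, replace $F$ by the empty set. By Markov's inequality, each of the events $\operatorname{err}(\mathcal C,S)>20w$ and $|F|>10cn\sqrt w$ has probability at most $0.1$. So with probability at least $0.8$, the set $F$ contains all edges of $S$.

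Run $q=\Theta(\log n)$ independent trials, and keep the edges that appear in at least half of them. This takes $O(m\log n)$ time and always keeps at most $20cn\sqrt w$ edges. An edge that lies in some friendly cut of value at most $w$ appears in each trial with probability at least $0.8$. By Hoeffding's inequality, it fails to be kept with probability at most $e^{-0.18q}$. A union bound over the $m$ edges completes the proof. ∎

## 3 Conclusions

Friendly sparsification needs much less than a decomposition into expanders. It needs about $n/\sqrt w$ clusters whose error on a cut is not much larger than the value of that cut.

The same clusterings give the terminal sparsifiers of [AKT22, Theorem 1.15]. Given a terminal set $T$, move each terminal into a cluster of its own, so that it is never misplaced. Lemma 2.2 uses friendliness only at a misplaced node, and in a minimum cut between two terminals every non-terminal has at least half of its neighbors on its own side. So all such cuts of value at most $w$ are preserved, with $L^{O(1)}(n\sqrt w+|T|w)$ edges deterministically and $O(n\sqrt w+|T|w)$ edges with high probability.

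We leave open whether $O(n\sqrt w)$ edges can be achieved deterministically in near-linear time.

## References

[AEG+22] S. Apers, Y. Efron, P. Gawrychowski, T. Lee, S. Mukhopadhyay, and D. Nanongkai. Cut query algorithms with star contraction. FOCS 2022.

[AKT22] A. Abboud, R. Krauthgamer, and O. Trabelsi. Friendly cut sparsifiers and faster Gomory-Hu trees. SODA 2022. arXiv:2110.15891.

[ALPS23] A. Abboud, J. Li, D. Panigrahi, and T. Saranurak. All-pairs max-flow is no harder than single-pair max-flow: Gomory-Hu trees in almost-linear time. FOCS 2023.

[CGL+20] J. Chuzhoy, Y. Gao, J. Li, D. Nanongkai, R. Peng, and T. Saranurak. A deterministic algorithm for balanced cut with applications to dynamic connectivity, flows, and beyond. FOCS 2020.

[DDF+14] M. DeVos, Z. Dvořák, J. Fox, J. McDonald, B. Mohar, and D. Scheide. A minimum degree condition forcing complete graph immersion. *Combinatorica* 34, 2014.

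[EHZ26] A. El-Hayek, M. Henzinger, and D. W. Zheng. Can LLMs be used to simplify algorithms? Simpler algorithms for vertex coloring and edge connectivity. arXiv:2608.10753, 2026.

[GKS17] M. Ghaffari, F. Kuhn, and H.-H. Su. Distributed MST and routing in almost mixing time. PODC 2017.

[GNT20] M. Ghaffari, K. Nowicki, and M. Thorup. Faster algorithms for edge connectivity via random 2-out contractions. SODA 2020.

[GRST21] G. Goranci, H. Räcke, T. Saranurak, and Z. Tan. The expander hierarchy and its applications to dynamic graph algorithms. SODA 2021.

[KK25a] Y. Kenneth-Mordoch and R. Krauthgamer. All-pairs minimum cut using $\tilde O(n^{7/4})$ cut queries. arXiv:2510.16741, 2025.

[KK25b] Y. Kenneth-Mordoch and R. Krauthgamer. Faster all-pairs minimum cut: Bypassing exact max-flow. arXiv:2511.10036, 2025.

[KT19] K. Kawarabayashi and M. Thorup. Deterministic edge connectivity in near-linear time. *J. ACM* 66(1), 2019.

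[LS21] J. Li and T. Saranurak. Deterministic weighted expander decomposition in almost-linear time. arXiv:2106.01567, 2021.

[NI92] H. Nagamochi and T. Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. *Algorithmica* 7:583–596, 1992.

[PKYY25] M. Probst Gutenberg, R. Kyng, W. Yuan, and W. Yuan. A simple and fast reduction from Gomory-Hu trees to polylog maxflows. arXiv:2509.02520, 2025.

[Sar21] T. Saranurak. A simple deterministic algorithm for edge connectivity. SOSA 2021.

[SW19] T. Saranurak and D. Wang. Expander decomposition and pruning: Faster, stronger, and simpler. SODA 2019.
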